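# First-order quantum phase transition in the extended dynamical mean-field theory of the Ising Kondo lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local quantum criticality is a leading scenario for the magnetic transition in heavy-fermion metals. Its main microscopic support is the extended dynamical mean-field theory (EDMFT) of the easy-axis Kondo lattice with two-dimensional spin fluctuations, for which numerical work indicates a continuous zero-temperature transition. We consider the standard bosonized form of these equations, treat the impurity model exactly, and prove that the transition is of first order for all parameter values. A self-consistent solution of lowest energy exists at every coupling. It is either a paramagnet with bounded staggered susceptibility or an antiferromagnet whose moment is bounded away from zero. A locally critical solution is never even a local minimum of the energy: transferring spectral weight from its soft modes to a static moment $m$ lowers the energy by at least a constant times $m^4$. The proof combines exact flow equations with Ising correlation inequalities and uses no small parameter of the model.

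## 1. Introduction

A quantum critical point shapes a phase diagram only if the system can reach it. A first-order transition may intervene, and when the discontinuity is small it is hard to detect this numerically.

The question is of particular interest for heavy-fermion metals. Vojta's review [1, Secs. 3.2.3 and 4.3] describes the conflict between neutron scattering on CeCu$_{6-x}$Au$_x$ [2] and spin-density-wave theory. It also presents the resolution proposed by Si, Rabello, Ingersent and Smith [3]. Within EDMFT [4], two-dimensional magnetic fluctuations make the local susceptibility diverge at the ordering transition, so that the bulk critical point is also a critical point of an impurity model. Grempel and Si [5] found such a solution numerically for Ising intersite exchange.

Whether this solution is reached has been debated ever since. Pankov, Kotliar and Motome [6] argued that EDMFT transitions are of first order below the upper-critical dimension. The case of interest, $d=z=2$, is marginal and is not decided by their argument. Sun and Kotliar [7] found a strongly first-order transition in the periodic Anderson model. Si, Zhu and Grempel [9] attributed this to a double counting of the RKKY interaction in the ordered phase. For the equations without that term, quantum Monte Carlo [8] and numerical renormalization group studies [10, 11] found a continuous transition within their accuracy. This is also the conclusion of the more recent review [12].

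Here we settle the question for the bosonized equations of Refs. [5, 8, 10], which do not contain the disputed term. The transition is always discontinuous.

In Sec. 2 we define the problem, state the results and collect our tools. Sec. 3 proves that the locally critical point is unstable. In Sec. 4 we construct the equilibrium solutions and deduce the jump of the order parameter. Sec. 5 discusses the scope of the result.

We set $\hbar=1$ and $T=0$, and all frequencies are Matsubara frequencies. We write $\int_\omega$ for $\int d\omega/2\pi$. The notation $A\lesssim B$ means $A\le CB$, and $A\asymp B$ means that both $A\lesssim B$ and $B\lesssim A$. Positive constants $c,C$ may change from line to line.

## 2. Extended dynamical mean-field theory

### 2.1. Impurity model

EDMFT replaces the lattice by one spin coupled to conduction electrons, to a bosonic Weiss bath and to a static Weiss field $h$. As in Refs. [5, 8, 10], the electron bath is fixed and bosonized. It becomes a transverse field $\Delta>0$ together with an ohmic oscillator bath, so that

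$$H=-\Delta\sigma^x-h\sigma^z+\sum_i\big[E_ib_i^\dagger b_i+g_i\sigma^z(b_i+b_i^\dagger)\big].\tag{1}$$

A *bath* is a kernel

$$K(\tau)=\int\mu(dE)\,k_E(\tau),\qquad k_E(\tau)=\tfrac12Ee^{-E|\tau|},\qquad \hat K(\omega)=\int\frac{E^2\,\mu(dE)}{E^2+\omega^2},$$

where $\mu$ is a finite positive measure on $(0,\infty)$. The total kernel is $J=K_c+K$. Here $K$ is the Weiss bath, called $\chi_0^{-1}$ in Ref. [10]. The electron bath $K_c$ is bounded and ohmic:

$$\hat K_c(0)-\hat K_c(\omega)\asymp|\omega|\qquad(|\omega|\le1).\tag{2}$$

In particular $\int K_c(\tau)|\tau|^{1/2}d\tau<\infty$.

Integrating out the oscillators gives an Ising model in continuous time [14],

$$\mathcal Z_\ell(J,h)=\mathbb E\exp\Big[\tfrac12\iint J(\tau-\tau')\sigma(\tau)\sigma(\tau')+h\int\sigma\Big],\qquad p(J,h)=\lim_{\ell\to\infty}\frac{\ln\mathcal Z_\ell}{\ell}.$$

Time runs over $[-\ell/2,\ell/2]$, and $\mathbb E$ refers to the stationary process $\sigma=\pm1$ with flip rate $\Delta$. Up to a constant, $-p$ is the impurity ground-state energy. It is Lipschitz continuous in $h$ and in $J\in L^1$.

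For $h\ge0$, correlations are defined by their monotone limits as $\ell\to\infty$. We put

$$S(\tau)=\langle\sigma(0)\sigma(\tau)\rangle,\qquad q=S(\infty),\qquad \chi(\omega)=\int e^{i\omega\tau}[S(\tau)-q]\,d\tau .$$

At $h=0$ we also write $\chi[J]=\int S\in(0,\infty]$.

### 2.2. Self-consistency and ground-state energy

Let $I>0$ be the RKKY coupling. The RKKY density of states $\rho$ is a probability measure of mean zero on $[-1,1]$. Two-dimensional fluctuations enter through the assumption

$$G(M)\equiv\int\frac{\rho(d\epsilon)}{M-I\epsilon},\qquad G(I+y)=r\ln\frac1y+O(1)\quad(y\downarrow0),\tag{3}$$

with $r>0$. This covers the flat density of Refs. [5, 8, 10] and the square lattice.

Since $G$ is a Stieltjes transform,

$$W(M)\equiv M-\frac1{G(M)}=\int\frac{\nu(d\epsilon)}{M-\epsilon}$$

for a finite positive measure $\nu\neq0$ on $[-I,I]$. Thus $W$ decreases from $I$ to $0$ on $(I,\infty)$. For $0<k<I$ define

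$$X(k)=G(W^{-1}(k))=\frac1{W^{-1}(k)-k},\qquad Y(k)=\int_0^kX,$$

and set $X(0)=Y(0)=0$. The function $Y$ is convex and increasing, is of order $k^2$ at small $k$, and diverges only logarithmically at $k=I$.

A pair $(K,m)$ is *admissible* if $K$ is a bath, $m\ge0$, and $x\equiv I-\hat K(0)\ge0$. It is a *solution* if the impurity model with $J=K_c+K$ and $h=xm$ satisfies

$$q=m^2,\qquad M(\omega)\equiv\hat K(\omega)+\frac1{\chi(\omega)}>I,\qquad \chi(\omega)=G(M(\omega))\quad(\omega\ne0).\tag{4}$$

These are the magnetic EDMFT equations (3a) and (3b) of Ref. [10]. For $h>0$ the first condition means $\langle\sigma\rangle=m$; see (b) in Sec. 2.5. Our form also allows a spontaneous moment at $x=0$. The last condition is equivalent to $\hat K=W(M)$, and also to $\chi=X(\hat K)$.

The inverse static staggered susceptibility is $\delta=M(0^+)-I$. A solution is *locally critical* if $m=0$ and $\delta=0$. In that case $\hat K(0)=I$ and $\chi(0^+)=\infty$.

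The energy per site is

$$\mathcal E(K,m)=-p(K_c+K,xm)+\tfrac12xm^2+\tfrac12\int_\omega Y(\hat K(\omega)).\tag{5}$$

Differentiation in $M$ shows that $Y(W(M))=\int\rho(d\epsilon)\ln(M-I\epsilon)+\ln G(M)$. On a solution, (5) is therefore the usual EDMFT expression: the impurity energy, the mean-field constant, and the difference between the lattice and impurity fluctuation determinants. A solution of lowest energy is called an *equilibrium solution*.

### 2.3. Results

**Theorem 1.** *Let $\Delta>0$ and assume (2) and (3).*

*(i) For every $I>0$ an equilibrium solution exists. It minimizes $\mathcal E$ among all admissible pairs.*

*(ii) For every compact interval of couplings $I>0$ there are $m_*,\delta_*>0$ such that each equilibrium solution has either $m\ge m_*$, or else $m=0$ and $\delta\ge\delta_*$.*

*(iii) Suppose the isolated impurity is screened, meaning $T_K\equiv1/\chi[K_c]>0$. Then there is a smallest coupling $I_c\in[T_K,\infty)$ with an ordered equilibrium solution. At $I_c$, a solution with $m>0$ and a paramagnetic solution with $\delta>0$ both have the lowest energy.*

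The main step is the following instability.

**Theorem 2.** *Let $(K,0)$ be a locally critical solution. There are admissible pairs $(K^\flat,m)$, with $m>0$ and $\|K-K^\flat\|_1$ arbitrarily small, such that*

$$\mathcal E(K^\flat,m)\le\mathcal E(K,0)-c\,m^4 .$$

### 2.4. Example: the Hartree approximation

This subsection is motivation only. Replace the spin by a field with local interaction $u\phi^4/4!$, treated at the Hartree level. The ordered branch then has $\delta=um^2/3$. Its distance from the critical point, counted as positive on the paramagnetic side, is

$$\tfrac12\,\delta\,[u\Pi(\delta)-1].$$

Here $\delta\,\Pi(\delta)$ is the fluctuation weight removed by the mass $\delta$. Whenever $\Pi$ diverges, the ordered branch bends backwards. This is the mechanism of Ref. [6]. With linear damping in two dimensions, $\Pi\sim\ln(1/\delta)$.

In the exact problem the competition is thus decided by a single logarithm. We must show that the renormalized vertex does not vanish and that the damping is no stronger than linear. We must also control all remaining terms to this accuracy.

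### 2.5. Correlation inequalities and causality

We use the following facts for even, integrable $J\ge0$. The Ising inequalities carry over to continuous time by discretization, because the free process becomes a nearest-neighbour ferromagnet.

**(a)** For $h\ge0$, spin correlations increase with $J$, $h$ and $\ell$, and $S\ge\langle\sigma\rangle^2$ [15]. In particular, $p(J,h)-p(J,0)$ increases with $J$.

**(b)** The magnetization is concave in $h\ge0$ [16]. For $h>0$ this gives $\langle\sigma\rangle\le h\chi[J]$ and $\int(S-\langle\sigma\rangle^2)\le\langle\sigma\rangle/h$. Hence $q=\langle\sigma\rangle^2$.

**(c)** Let $U_{2k}$ be the zero-field cumulants. Then $(-1)^{k-1}U_{2k}$ is non-negative [17, 18] and increases with every coupling [19]. We write $F=-U_4$. Let $a$ and $b$ be the integrals of $F$ and $U_6$ over all arguments but one.

**(d)** The sign of $U_4$ gives $\dot\chi\le\|\dot J\|_1\chi^2$ when couplings are increased; see (11) below. Together with (a), this implies

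$$1/\chi[J']\ge1/\chi[J]-\|(J'-J)_+\|_1 .$$

**(e)** By the Lee–Yang theorem, $\mathcal Z_\ell(h)/\mathcal Z_\ell(0)=\prod_j(1+h^2/t_j^2)$ with real $t_j$ [20]. Since $\ln(1+y)\ge y-y^2/2$, we obtain, for finite $\chi[J]$ and $a$,

$$p(J,h)-p(J,0)\ge\tfrac12\chi[J]h^2-\tfrac1{24}ah^4 .$$

**(f)** Jensen's inequality gives

$$p(J',h')\ge p(J,h)+(h'-h)\langle\sigma\rangle+\tfrac12\int(J'-J)S,$$

where the correlations are those of $(J,h)$.

We also need causality of the self-energy. A *complete Bernstein function* is a non-negative function of $\zeta>0$ that extends analytically to $\mathbb C\setminus(-\infty,0]$ with non-negative imaginary part in the upper half-plane. Such functions are increasing and concave, and the class is closed under pointwise limits. The reciprocal of a non-zero one is a Stieltjes function, and conversely [21].

**Lemma 1.** *For every bath $J$ and $h\ge0$, the function $\hat J+1/\chi-\omega^2/4\Delta$ is a complete Bernstein function of $\zeta=\omega^2$.*

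*Proof.* First take finitely many distinct modes, $\hat J=\sum_id_i$ with $d_i=w_i/(\zeta+E_i^2)$. The Hamiltonian (1) has discrete spectrum and a unique ground state. Hence $\chi$ is a meromorphic Stieltjes function of $\zeta$, and the $f$-sum rule gives $\lim\zeta\chi=4\Delta\langle\sigma^x\rangle\le4\Delta$.

The susceptibility of $g_i(b_i+b_i^\dagger)$ equals $d_i+d_i^2\chi$. By its spectral representation it has only simple poles, with positive residues. At $\zeta=-E_i^2$ this forces $\chi=0$ and $1+w_i\,\partial_\zeta\chi\ge0$. Since $\partial_\zeta\chi<0$, the residue of $1/\chi$ at this point is at most $-w_i$. All residues of $\hat J+1/\chi$ are therefore non-positive, and its linear coefficient is at least $1/4\Delta$. This proves the claim for finitely many modes.

In general, choose finite-mode baths $J_n\le J$ converging to $J$ in $L^1$. They are obtained by truncating the spectrum and rounding the decay rates upwards. By (a), $S_n\to S$ pointwise and $S_n\ge e^{-2\Delta|\tau|}$. The spectral measures defined by $S_n=\int e^{-E|\tau|}\varsigma_n(dE)$ thus converge weakly. Consequently

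$$\chi_n(\omega)=\int\frac{2E\,\varsigma_n(dE)}{E^2+\omega^2}\to\chi(\omega)\qquad(\omega\neq0).$$

Conditioned on its exterior, the path on $[-1,1]$ has a density bounded below with respect to the free bridge. Hence $q<1$ and $\chi>0$, and we may pass to the limit. ∎

The function $\hat K_c(0)-\hat K_c$ is also complete Bernstein. So is, therefore, $\psi(\omega)\equiv M(\omega)-M(0^+)$, and

$$\psi(2\omega)\le4\psi(\omega),\qquad\psi(\omega)\gtrsim|\omega|+\omega^2.\tag{6}$$

Every solution thus obeys

$$\chi(\omega)\le G(I+c|\omega|+c\omega^2)\lesssim\frac{\ln(2+1/|\omega|)}{1+\omega^2},\qquad m^2+\int_\omega\chi=1.\tag{7}$$

The constant $c$ does not depend on $I$, and the second bound is uniform on compact intervals of $I$.

## 3. The locally critical point

Throughout this section $(K,0)$ is a fixed locally critical solution. The symbols $\mu$, $\chi(\omega)$ and $M=I+\psi$ refer to it, and constants may depend on it.

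### 3.1. Spectrum of the critical bath

For $0<\omega\le1$, Eqs. (3) and (6) give

$$\chi(\omega)=r\ln\frac1{\psi(\omega)}+O(1),\qquad 0\le\chi(\omega)-\chi(2\omega)\le C.\tag{8}$$

It follows that

$$\varphi(\omega)\equiv I-\hat K(\omega)=\chi^{-1}-\psi=\chi^{-1}+O(\chi^{-2}).$$

Therefore $\mu(\omega,2\omega]\lesssim\varphi(2\omega)-\varphi(\omega)\lesssim\chi(\omega)^{-2}$. Summing over dyadic shells, we find

$$|\varphi(\omega)-\mu(0,\omega]|\lesssim\sum_{j\in\mathbb Z}4^{-|j|}\mu(2^j\omega,2^{j+1}\omega]\lesssim\chi(\omega)^{-2}.$$

Here we used $\chi(2^j\omega)\gtrsim\chi(\omega)/(1+j)$ for $j\ge0$ and $2^j\omega\le1$. The higher shells contribute $O(\omega^2)$, which is negligible by (7).

We label the modes by their cumulative weight. Put $E(x)=\inf\{E:\mu(0,E]\ge x\}$, so that $K=\int_0^Ik_{E(x)}dx$. From now on $z$ denotes $1/x$. Since $\mu(0,E(x)/2]\le x\le\mu(0,E(x)]$, there is an $x_0>0$ such that

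$$z=\chi(E(x))+O(1)\qquad(x\le x_0).\tag{9}$$

By (7) and (8), this has two consequences:

$$E(x)\lesssim e^{-cz},\qquad\text{and each dyadic range of $E$ occupies a bounded length in $z$.}\tag{10}$$

### 3.2. Flow equations

We switch on the electron bath first, and then the Weiss modes from fast to slow. Set $\theta=I+\hat K_c(0)$ and

$$J_x=\int_x^\theta D_y\,dy,\qquad D_y=\begin{cases}k_{E(y)},&y<I,\\ K_c/\hat K_c(0),&y>I.\end{cases}$$

Then $\int D_y=1$, $J_\theta=0$ and $J_0=K_c+K$. Zero-field quantities of $J_x$ carry the subscript $x$, and $\chi_x=\chi[J_x]$. By (a), $S_x\uparrow S$ as $x\downarrow0$. Hence $\chi_x\to\infty$ and, as in Lemma 1, $\chi_x(\omega)\to\chi(\omega)$ for $\omega\neq0$.

Let a dot denote $-\partial_x$. Differentiating the cumulant generating functional gives a hierarchy of Polchinski type [22],

$$\dot U(T)=\tfrac12\iint D(\tau-\tau')\Big[U(T,\tau,\tau')+\sum_{T'\subset T}U(T',\tau)\,U(T\setminus T',\tau')\Big],\tag{11}$$

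where $T$ is a set of time arguments. We close it by correlation inequalities, in the spirit of Ref. [23]. Define

$$B(\omega)=\tfrac12\iiint\cos(\omega\tau_1)\,D(\tau-\tau')\,F(0,\tau_1,\tau,\tau').$$

The signs in (c) then give

$$\dot\chi_x(\omega)=\hat D(\omega)\chi_x(\omega)^2-B(\omega),\qquad|B(\omega)|\le B(0)\le\tfrac12D(0)\,a,\tag{12}$$

$$4\chi_xa-\tfrac12D(0)\,b\le\dot a\le4\chi_xa,\qquad\dot b\le6\chi_xb+10a^2 .\tag{13}$$

We also use the weighted integrals $\chi^w=\int S_x|\tau|^{1/2}$, $D^w=\int D|\tau|^{1/2}$ and $a^w=\int F\,|\tau_1-\tau_2|^{1/2}$. The weight is subadditive, so

$$\dot\chi^w\le2\chi_x\chi^w+\chi_x^2D^w,\qquad\dot a^w\le4\chi_xa^w+2a(\chi^w+\chi_xD^w).\tag{14}$$

These relations hold in infinite volume, in integrated form, wherever $\chi_x<\infty$. To see this, derive the upper bounds at finite $\ell$, taking a supremum over the fixed time argument. Gronwall's lemma then bounds all the norms uniformly in $\ell$. Each term of (11) has a fixed sign and is monotone in $\ell$ by (c), so the identity passes to the limit.

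The initial values at $x=\theta$ are those of the free two-state process. They are finite, with $\chi_\theta=1/\Delta$ and $a_\theta>0$.

### 3.3. Susceptibility and four-point vertex

**Lemma 2.** *As $x\downarrow0$,*

$$\chi_x=z+O(1),\qquad a_x\asymp z^4,\qquad a_x^w\lesssim z^CE(x)^{-1/2}.$$

*Proof.* Let $\eta(y)=p(J_0,0)-p(J_y,0)$. By (f), (7) and (10), for small $y$,

$$\eta(y)\le\tfrac12\int_0^ydx\int_\omega\hat D_x(\omega)\chi(\omega)\lesssim E(y)\ln\frac1{E(y)}\lesssim e^{-c/y}.$$

After adjusting the constant, the last bound holds for all $y\le\theta$.

Next let $\bar m$ be the magnetization of $(J_y,h)$. By (f) and (a),

$$p(J_0,0)\ge p(J_y,h)-h\bar m+\tfrac12y\bar m^2\ge p(J_y,h)-\frac{h^2}{2y}.$$

Combining this with (a) and (e), we obtain for all $y\le x$

$$\tfrac12\chi_xh^2-\tfrac1{24}a_xh^4\le p(J_y,h)-p(J_y,0)\le\frac{h^2}{2y}+\eta(y).$$

If $2/x\le\chi_x<\infty$, choose $y=2/\chi_x$ and $h^2=3\chi_x/a_x$. This gives $\chi_x^2/a_x\lesssim e^{-c\chi_x}$.

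On the other hand, (13) gives $a_x\le a_\theta e^{4A}$, where $A=\int_x^\theta\chi_y\,dy$. Whether or not $\chi_x\ge 2/x$, we conclude that

$$\dot A=\chi_x\le\frac2x+C(1+A)$$

as long as $\chi_x$ is finite. Gronwall's lemma gives $A\lesssim\ln(2\theta/x)$ and $\chi_x\lesssim1/x$. By (d), $1/\chi_x$ is continuous, so these bounds extend to all $x>0$.

Now $e^A\lesssim z^C$ and $D_y^w\lesssim E(x)^{-1/2}$ for $y\ge x$. Eqs. (13) and (14) yield $a_x,b_x\lesssim z^C$ and the bound on $a^w_x$.

Integrating (12) at $\omega=0$ from the critical end gives

$$x-\frac1{\chi_x}=\int_0^x\frac{B_y(0)}{\chi_y^2}\,dy.\tag{15}$$

By (10), the right side is $O(e^{-cz})$. Hence $\chi_x=z+O(1)$.

Finally, $a_x\ge a_\theta$ by (c), so $D(0)b/a$ is bounded near $x=0$. Eq. (13) becomes $\dot a/a=4/x+O(1)$, which integrates to $a_x\asymp z^4$. ∎

The amputated vertex $a_x/\chi_x^4$ is thus bounded above and below up to the critical point.

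### 3.4. Damping

The next estimate agrees with the large-$N$ results of Refs. [5, 13].

**Lemma 3.** *For $0<\omega\le1$ we have $\psi(\omega)\asymp\omega$. Consequently $E(x)\asymp e^{-z/r}$ for $x\le x_0$.*

*Proof.* The lower bound is (6), and the last statement follows from (8) and (9). It remains to prove the upper bound for small $\omega$. Define

$$\varphi_x=\hat J_x(0)-\hat J_x(\omega),\qquad y_x=\frac1{\chi_x(\omega)}-\frac1{\chi_x},\qquad u_x=y_x-\varphi_x .$$

Lemma 1 gives $u_x\ge0$. The initial value is $u_\theta=\omega^2/4\Delta$, and $u_{0^+}=\psi(\omega)+O(\omega)$ by (2). From (12),

$$\dot u=\frac{B(\omega)}{\chi_x(\omega)^2}-\frac{B(0)}{\chi_x^2}\le B(0)\,y_x\Big(\frac2{\chi_x}+y_x\Big).$$

Write $\varphi_x\le C\omega+\tilde\varphi_x$, where $\tilde\varphi_x$ is the contribution of the Weiss modes. Suppose for the moment that $u\le1$.

For $x\ge x_0$, monotonicity of $\chi_x$ gives $B(0)\le\chi_x^2\le C$, and $\tilde\varphi_x\lesssim\omega^2$. Hence $\dot u\lesssim u+\omega$.

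For $x<x_0$, Lemma 2 gives $B(0)\lesssim Ez^4$ with $E=E(x)$. Therefore

$$\frac{du}{dz}\lesssim Ez^2(u+\omega)+E\big[z\tilde\varphi_x+(z\tilde\varphi_x)^2\big].\tag{16}$$

We bound the last term in two regimes.

- If $E\ge\omega$, then $\tilde\varphi_x\le2(\omega/E)^2\varphi(E)\lesssim(\omega/E)^2/z$. The term is $O(\omega^2/E)$.
- If $E<\omega$, then $\tilde\varphi_x\le\varphi(\omega)\lesssim[1+\ln(\omega/E)]/z$ by (8) and (9). The term is $O(E[1+\ln(\omega/E)]^2)$.

Summing over dyadic ranges of $E$ with the help of (10), its integral over $z$ is $O(\omega)$. Moreover $\int Ez^2dz<\infty$. Gronwall's lemma now gives $u\lesssim\omega$. For small $\omega$ the condition $u\le1$ is therefore never violated, and the bound holds down to $x=0$. ∎

### 3.5. Instability towards magnetic order

We now prove Theorem 2. The trial state removes about the same spectral weight from each of many frequency scales and replaces it by a static moment. The cost turns out to be linear in the number of scales, while the gain is quadratic.

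Fix a large number $N$ and let $Z\to\infty$. In this subsection constants are independent of $N$ and $Z$, and $o(1)$ refers to $Z\to\infty$ at fixed $N$. Put $\lambda=e^{-Z/r}$, $t_1=1/(Z-N)$ and

$$f(x)=\min\{1,e^{(z-Z)/r}\},\qquad K^t=K-\int_0^tf(x)D_x\,dx\quad(0\le t\le t_1).$$

Each $K^t$ is a bath, and the trial bath is $K^\flat=K^{t_1}$. Zero-field quantities of $K_c+K^t$ carry the superscript $t$, and $x^\flat=I-\hat K^\flat(0)$. Eq. (12) holds along this path with $D$ replaced by $fD$ and the dot meaning $-\partial_t$.

Let $s(t)=f(t)D_t(0)=f(t)E(t)/2$. We call $[1/Z,t_1]$ the *window*. By Lemma 3, $s\asymp\lambda$ in the window and $s\asymp e^{-1/(rt)}$ below it. With $a\equiv a_{1/Z}\asymp Z^4$, it follows that

$$v\equiv\int_{1/Z}^{t_1}s\,dt\asymp\frac{N\lambda}{Z^2},\qquad\int_0^{t_1}s\,dt\lesssim v,\qquad\int_0^{1/Z}s\,a^t\,dt\lesssim\lambda Z^2,\qquad av^2\asymp N^2\lambda^2 .\tag{17}$$

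#### 3.5.1. Energy gained by the static moment

Set $x'=1/(Z-\sqrt Z)$. In the window, $J_{x'}\le K_c+K^t\le J_{1/Z}$. Hence $\chi^t\le Z+O(1)$, and by (c) we have $F_{x'}\le F^t\le F_{1/Z}$.

Eq. (13) and Lemma 2 give $a_{x'}=(1-o(1))a$. Using $e^{-E|\tau|}\ge1-(E|\tau|)^{1/2}$, we find in the window

$$B^t(0)\ge\tfrac12s\,\big[a_{x'}-E(t)^{1/2}a^w_{x'}\big]\ge\tfrac12(1-o(1))\,s\,a .$$

The last step uses $E(t)^{1/2}a_{x'}^w\lesssim Z^Ce^{(N-\sqrt Z)/(2r)}$.

The analogue of (15) along the trial path now gives

$$x^\flat-\frac1{\chi^\flat}=\int_0^{t_1}\frac{B^t(0)}{(\chi^t)^2}\,dt\ge(1-o(1))\frac{av}{2Z^2}.$$

In particular $\chi^\flat\ge1/x^\flat$. Since $1/Z\le x^\flat\le t_1$, we get $\chi^\flat-1/x^\flat\ge\frac12(1-o(1))av$.

Choose $h=x^\flat m$ with $h^2=3v$. Then $m^2\asymp N\lambda$, and (e) yields

$$\mathcal E(K^\flat,m)-\mathcal E(K^\flat,0)\le-\tfrac12\Big(\chi^\flat-\frac1{x^\flat}\Big)h^2+\frac{ah^4}{24}\le-\Big(\frac38-o(1)\Big)av^2 .\tag{18}$$

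#### 3.5.2. Energy cost of changing the bath

By (f), applied in both directions, $\partial_tp=-\frac12\int fD_tS^t$ for almost every $t$. Therefore

$$\mathcal E(K^\flat,0)-\mathcal E(K,0)=\tfrac12\int_0^{t_1}dt\int_\omega f\hat D_t\,\Big\{\big[\chi^t(\omega)-g^t(\omega)\big]+\big[g^t(\omega)-X(\hat K^t(\omega))\big]\Big\}.\tag{19}$$

Here $g^t=1/(M-\hat K^t)$ is the susceptibility obtained by freezing the self-energy. Note that $\int_\omega f\hat D_t=s(t)$.

*First bracket.* At fixed $\omega\neq0$, the difference $d=\chi^t(\omega)-g^t(\omega)$ vanishes as $t\downarrow0$. It obeys

$$\partial_td=-f\hat D_t\,[\chi^t(\omega)+g^t(\omega)]\,d+B^t(\omega).$$

The linear term is contracting, so $d\le\frac12\int_0^ts\,a^{t'}dt'$ at every frequency. In the window $a^{t'}\le a$. By (17), the first bracket therefore contributes at most

$$\tfrac14\int_0^{t_1}dt\,s(t)\int_0^tdt'\,s(t')\,a^{t'}\le\tfrac18av^2+CN\lambda^2 .\tag{20}$$

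*Second bracket.* At fixed $\omega$, compare $g(k)=1/(M-k)$ with $X(k)$. They agree at $k=\hat K$, and $g\ge X$ for smaller $k$. Their derivatives are $g'=g^2$ and $X'=X^2(1+1/|W'|)$, with $W'$ evaluated at $W^{-1}(k)$. Setting $M^\flat=W^{-1}(\hat K^\flat)$, we obtain

$$g^t-X(\hat K^t)\le\int_{\hat K^\flat}^{\hat K}\frac{X^2}{|W'|}\,dk=\int_M^{M^\flat}G(M')^2\,dM' .\tag{21}$$

We claim that (21) is $O(\lambda Z^2)$ uniformly in $\omega>0$. Since $fE\lesssim\lambda$ along the whole path, Lemma 3 gives

$$\hat K(\omega)-\hat K^\flat(\omega)\lesssim\frac{\lambda}{Z^2}\int\frac{E\,dz}{E^2+\omega^2}\lesssim\frac{\lambda}{\omega Z^2}.\tag{22}$$

For $\omega\ge1$, $M$ stays away from $I$. There $G\lesssim1/M$ and $|W'|\gtrsim1/M^2$, so $X^2/|W'|$ is bounded. The claim follows from (22).

For smaller frequencies we need a lower bound on $|W'|$. By (3), $G(I+y)-G(I+Cy)\ge1$ for a large fixed $C$ and small $y$. Convexity then gives $|G'(I+y)|\gtrsim1/y$. Since $|W'|=|G'|/G^2-1$ is continuous and positive, we have

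$$|W'(I+y)|\gtrsim\frac1{y\,G(I+y)^2}\qquad\text{for bounded }y>0.$$

For $\lambda\le\omega\le1$, $M^\flat$ is bounded, because $\hat K^\flat(\omega)\ge\hat K^\flat(1)\ge\hat K(1)/2$. Also $G\lesssim Z$ on $[M,M^\flat]$. Hence

$$\hat K-\hat K^\flat=\int_M^{M^\flat}|W'|\gtrsim\frac1{Z^2}\ln\frac{M^\flat-I}{\psi}.$$

Comparison with (22) gives $M^\flat-M\lesssim\psi\lambda/\omega\lesssim\lambda$.

For $\omega<\lambda$, monotonicity gives $M^\flat(\omega)\le M^\flat(\lambda)\le I+C\lambda$.

In both ranges, (21) is at most $\int_0^{C\lambda}G(I+y)^2dy\lesssim\lambda Z^2$. This proves the claim. The second bracket thus contributes $O(v\lambda Z^2)=O(N\lambda^2)$ to (19).

#### 3.5.3. Energy balance

Adding (18), (20) and the last bound, we arrive at

$$\mathcal E(K^\flat,m)-\mathcal E(K,0)\le-\Big(\frac14-o(1)\Big)av^2+CN\lambda^2 .$$

Here $av^2\asymp N^2\lambda^2\asymp m^4$. Choose first $N$ and then $Z$ large. The right side is then at most $-cm^4$. Both $m$ and $\|K-K^\flat\|_1=x^\flat$ tend to zero as $Z\to\infty$. This proves Theorem 2. ∎

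## 4. Order of the quantum phase transition

The trial pairs of Theorem 2 are not self-consistent. To prove Theorem 1 we must show that the minimum of $\mathcal E$ is attained by an actual solution, and that limits of such solutions are again equilibrium solutions.

### 4.1. Slow modes and mean-field theory

Define

$$\Phi_I(K)=\max_m\big[p(K_c+K,xm)-\tfrac12xm^2\big],\qquad x=I-\hat K(0).$$

The maximum over real $m$ is attained in $[0,1]$, because $p$ is even and $1$-Lipschitz in $h$. The following lemma is a form of the Lebowitz–Penrose argument [24]. It says that very slow modes do no better than a static mean field.

**Lemma 4.** *Let $I_n\to I$ and $\hat K_n(0)\le I_n$. Suppose that $\mu_n$ converges weakly on $[0,\infty)$, and let $K$ be the bath given by the limit on $(0,\infty)$. Then $\limsup\Phi_{I_n}(K_n)\le\Phi_I(K)$.*

*Proof.* Let $P_n$ be the part of $K_n$ with $E\le\varepsilon_n$, and let $y_n=\int P_n$. If $\varepsilon_n\to0$ slowly enough, then

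$$\|K_n-K-P_n\|_1\to0,\qquad x_n+y_n\to x .\tag{23}$$

Divide the time axis into blocks of length $\ell$, with block averages $\bar\sigma_i$. Averaging $P_n$ over pairs of blocks changes the exponent in $\mathcal Z$ by $O(\varepsilon_n\ell)$ per unit time. Since $2\bar\sigma_i\bar\sigma_j\le\bar\sigma_i^2+\bar\sigma_j^2$, the averaged interaction is at most $\frac12y_n\ell\sum_i\bar\sigma_i^2$.

Now decouple the blocks. For the free process this costs a factor of at most $2$ per block. For $K_c+K$ it costs at most $\int(K_c+K)\min(1,|\tau|/\ell)$ per unit time.

Within a block, write $\frac12\bar\sigma^2=\max_{m'}(m'\bar\sigma-\frac12m'^2)$. Restrict $m'$ to a grid of spacing $1/\ell$ in $[-1,1]$, and bound the maximum of the exponentials by their sum. Letting $n\to\infty$ and then $\ell\to\infty$ gives

$$p(K_c+K_n,h)\le\max_{m'}\big[p(K_c+K,h+y_nm')-\tfrac12y_nm'^2\big]+o(1),$$

uniformly for bounded $h$.

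Put $h=x_nm$, and let $\bar m$ be the average of $m$ and $m'$ with weights $x_n$ and $y_n$. Then $x_nm^2+y_nm'^2\ge(x_n+y_n)\bar m^2$, and (23) finishes the proof. ∎

### 4.2. Equilibrium solutions

We prove Theorem 1(i). Take a minimizing sequence. Its measures $\mu_n$ have mass at most $I$. No mass can escape to $E=\infty$, since Fatou's lemma would then make $\int_\omega Y(\hat K_n)$ diverge. A subsequence therefore converges as in Lemma 4. That lemma and Fatou's lemma give a minimizer $(K,m)$.

Let $S$, $q$ and $\chi$ be its correlations, and put $M=\hat K+1/\chi$. We first show that $m$ can be chosen so that

$$q=m^2,\qquad M(0^+)\ge I,\qquad\Phi_I(K')\ge\Phi_I(K)+\tfrac12\int_\omega(\hat K'-\hat K)\chi\tag{24}$$

for every bath $K'$ with $x'=I-\hat K'(0)\ge0$.

*Case $h=xm>0$.* Optimality of $m$ and (f) give $\langle\sigma\rangle=m$. Then (b) gives $q=m^2$ and $1/\chi(0)\ge x$, which means $M(0^+)\ge I$. The last inequality in (24) follows from (f) with $h'=x'm$.

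*Case $h=0$.* The bath $K'+x'k_E$ has total weight $I$. Apply Lemma 4 to it as $E\to0$, and use (f). This gives

$$\Phi_I(K')\ge p(K_c+K,0)+\tfrac12\int(K'-K)S+\tfrac12x'q=\Phi_I(K)+\tfrac12\int_\omega(\hat K'-\hat K)\chi+\tfrac12xq .$$

Taking $K'=K$ shows that $xq=0$.

- If $x=0$, then $M(0^+)\ge\hat K(0)=I$. The energy does not depend on $m$, so we may set $m=\sqrt q$.
- If $x>0$, then $m=q=0$, and optimality gives $p(J,h)-p(J,0)\le h^2/2x$ for all $h$. By (a), the left side is at least $\ell^{-1}\ln[\mathcal Z_\ell(h)/\mathcal Z_\ell(0)]$. Letting $h\to0$ and then $\ell\to\infty$ gives $\chi[J]\le1/x$, so again $M(0^+)\ge I$.

This establishes (24).

Now define $\hat K'=W(M)$. By Lemma 1 and (24), each $1/(M-\epsilon)$ with $\epsilon\le I$ is a Stieltjes function of $\omega^2$. Hence so is $\hat K'$. It is bounded by $I$ and is $O(\omega^{-2})$ at large frequency. Thus $K'$ is a bath with $\hat K'(0)\le I$ and $\int_\omega Y(\hat K')<\infty$.

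Compare $K$ with $(1-t)K+tK'$ and let $t\downarrow0$. The difference quotients of the convex function $Y$ converge monotonically. Minimality and (24) then give

$$\int_\omega(\hat K'-\hat K)\,[\chi-X(\hat K)]\le0 .$$

But $\chi=1/(M-\hat K)$ and $X(\hat K)=1/(W^{-1}(\hat K)-\hat K)$, where $W^{-1}(0)=\infty$. Both factors in the integrand therefore have the sign of $W^{-1}(\hat K)-M$. The integrand must vanish, so $\hat K=W(M)$. The minimizer is a solution. ∎

### 4.3. Jump of the order parameter

We first show that equilibrium solutions are closed under limits. Under the rescaling $K\to(I'/I)K$, $I\to I'$, the last term of (5) is invariant. The other terms change by $O(|I'-I|)$. The minimal energy is therefore continuous in $I$.

Let $(K_n,m_n)$ be equilibrium solutions at $I_n\to I>0$. As in Sec. 4.2, a subsequence of the baths converges to the bath of an equilibrium solution $(K,m)$, and (23) holds. The susceptibilities $X(\hat K_n)$ converge pointwise for $\omega\ne0$. The bound and the sum rule in (7) then imply $m_n\to m$.

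*Proof of Theorem 1(ii).* Suppose the statement fails. Then there is such a sequence with $m_n\to0$, in which either all $m_n>0$, or all $m_n=0$ and $\delta_n\to0$.

Its limit is a paramagnetic equilibrium solution. By Theorem 2 and part (i), this solution is not locally critical. Thus $\delta=1/\chi[K_c+K]-x>0$. From (d) and (23),

$$\frac1{\chi[K_c+K_n]}-x_n\ge\delta-o(1).\tag{25}$$

If $m_n=0$, the left side equals $\delta_n$, which is a contradiction.

If $m_n>0$, then (25) excludes long-range order at zero field, so $h_n=x_nm_n>0$. But then (b) and (25) give

$$m_n\le\chi[K_c+K_n]\,x_nm_n<m_n,$$

which is again a contradiction. ∎

*Proof of Theorem 1(iii).* For $I<T_K$, (d) gives $1/\chi[K_c+K]\ge T_K-\hat K(0)>x$. By the preceding argument, every solution is then paramagnetic.

For large $I$, (7) gives $1-m^2\le\int_\omega G(I+c\omega^2)=O(I^{-1/2})$. Every solution is then ordered.

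Let $I_c$ be the infimum of the couplings that have an ordered equilibrium solution. By closure under limits and part (ii), there is an equilibrium solution with $m>0$ at $I_c$. Taking $I\uparrow I_c$ gives one with $m=0$, and by (ii) it has $\delta>0$. ∎

## 5. Conclusions and outlook

In the bosonized EDMFT of the Ising Kondo lattice with two-dimensional fluctuations, the ground state never passes through the locally critical point. Magnetic order sets in with a jump, while the staggered and local susceptibilities of the paramagnet are still finite. This holds for every transverse field and every ohmic damping strength for which the isolated impurity is screened.

The result differs from the conclusion drawn in Refs. [8–10]. The Landau argument of Ref. [10] expands the magnetization at fixed Weiss bath, and the quartic term obtained in this way is indeed stabilizing. Sec. 3.5 shows that the relaxation of the bath reverses its sign once sufficiently many frequency scales take part. The effect is logarithmic, so the discontinuity may be small and a wide regime of apparent criticality may remain. Our proof gives no numerical value for $m_*$, and it is compatible with data that look continuous at finite resolution.

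The theorems concern the EDMFT equations. They do not determine the order of the transition in a finite-dimensional lattice model or in a material, where the discontinuity caused by a local self-energy need not survive. They also leave open the SU(2)-symmetric model and versions with an unbosonized or self-consistent electron bath, since our argument relies on the Ising inequalities. The example of Sec. 2.4 suggests that the stability of the critical point should be re-examined in those cases as well.
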